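\documentclass[runningheads,a4paper,envcountsect,envcountsame]{llncs}

\usepackage{amssymb,amsmath,stmaryrd,mathpartir,fontawesome}

\newcommand{\later}{{\blacktriangleright}}
\newcommand{\const}{\blacksquare}
\newcommand{\Dia}{\blacklozenge}
\newcommand{\lock}{\mbox{\faUnlock}}
\newcommand{\den}[1]{\llbracket#1\rrbracket}
\newcommand{\defeq}{\triangleq}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\shut}{\kw{shut}\,}
\newcommand{\open}{\kw{open}\,}
\newcommand{\dia}{\kw{dia}\,}
\newcommand{\nxt}{\kw{next}\,}
\newcommand{\bx}{\kw{box}\,}
\newcommand{\unbox}{\kw{unbox}\,}
\newcommand{\force}{\kw{force}\,}
\newcommand{\suc}{\kw{succ}\,}
\newcommand{\letd}[3]{\kw{let\,dia}\,#1\,\kw{be}\,#2\,\kw{in}\,#3}
\newcommand{\N}{\kw{N}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\G}{\kw{G}}
\newcommand{\Alg}{\kw{Alg}}
\newcommand{\tphi}{\hat\varphi}
\newcommand{\sym}{\rightarrowtail}
\newcommand{\norm}[1]{\lVert#1\rVert}

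\begin{document}

\title{The Computational Strength of\\ Fitch-Style Guarded Lambda Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Computational Strength of Guarded Lambda Calculi}
\institute{}
\maketitle

\begin{abstract}
We determine which functions can be programmed with guarded recursion. Add to
G\"odel's System T the later and constant modalities, and guarded recursive types of
any variance. We show that no new function on the natural numbers becomes
definable. This changes when the left adjoint of later is admitted as a type-former,
as is natural in a Fitch-style calculus. With $k$ clocks the definable functions are
then exactly those given by descent recursion below the Veblen ordinal
$\varphi_{k+1}(0)$. The left adjoint therefore takes the calculus beyond Peano
arithmetic, and each further clock defines new functions. Without left adjoints, two
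commuting clocks already go beyond Peano arithmetic, and arbitrarily many reach
exactly $\varphi_\omega(0)$.
\end{abstract}

\section{Introduction}

A total programming language must reject some terminating programs, so one of the
first things to ask of it is which functions remain. The classical answers tie lambda
calculi to proof theory. G\"odel's System T, for instance, defines exactly the provably
recursive functions of Peano arithmetic (PA)~\cite{AF}. This paper asks the same
question of \emph{guarded recursion}.

Guarded recursion, introduced by Nakano~\cite{Nakano}, uses a modality $\later$, read
`later', to mark data that becomes available only after a step of computation. A
recursive type may have any variance provided that the recursion passes under
$\later$. The `constant' modality $\const$ of Clouston et al.~\cite{CBGB} makes all
steps available at once, and so turns guarded types into coinductive ones. The clock
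quantifiers of Atkey and McBride~\cite{AM} do the same with many time scales. Such
calculi are proved total by step-indexing. But the $n$th approximation of a type such
as $X=\N\times\later(X\to X)$ has an order that grows with $n$, so the logical
complexity of these proofs is unbounded. Is this an artefact of the proofs, or can
programs exploit it?

The answer turns on a feature of \emph{Fitch-style} calculi~\cite{Borghuis,BGM,Clouston},
in which a modality is introduced and eliminated by way of a lock in the context.
Clouston~\cite{Clouston} observed that the lock denotes a left adjoint $\Dia$ of the
modality, and made $\Dia$ a type-former in order to prove categorical completeness.
He proposed L\"ob induction, and the interaction of later with constant, as further
work, and suggested that several independent constant modalities could stand in for
clock quantification. These might all appear to be matters of convenience. We show
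that they decide what can be computed.

Section~\ref{sec:calc} presents the calculi, which have no polymorphism, no universes,
and no inductive type but the natural numbers. In Section~\ref{sec:T} we prove that with
one clock and no left adjoint the definable functions are those of System T, in spite
of the negative recursive types. In Section~\ref{sec:left} we prove that with left
adjoints and $k$ clocks they are the functions descent recursive below
$\varphi_{k+1}(0)$. Already for $k=1$ these include the Goodstein function. The whole
increase comes from one term, which proves the Barcan formula for $\later$. In
Section~\ref{sec:indep} we obtain that term from commuting clocks, with no left adjoint,
and deduce that no fixed number of constant modalities is as strong as an unlimited
supply. Section~\ref{sec:concl} discusses related work and what is left open.

\section{Guarded Recursion with Clocks}\label{sec:calc}

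\subsection{Type System}

Fix $k\geq0$, and call the numbers $1,\ldots,k$ \emph{clocks}. A \emph{type} is a
possibly infinite tree built from $\N$, $\times$, $\to$ and, for each clock $i$, the
unary formers $\later_i$, $\const_i$ and $\Dia_i$. It must have finitely many distinct
subtrees, and each of its infinite branches must
\begin{itemize}
\item meet only finitely many $\Dia$ nodes, and
\item for some clock $i$, meet infinitely many $\later_i$ nodes but only finitely many
$\const_i$ nodes.
\end{itemize}
Recursive type equations thus hold on the nose. For one clock and no $\Dia$ the
conditions say that recursion is guarded by $\later$ and does not pass through $\const$,
as in~\cite{CBGB}. A type is \emph{$i$-constant} if each of its $\later_i$ and $\Dia_i$
nodes lies beneath a $\const_i$ node, and \emph{constant} if it is $i$-constant for all
$i$.

Contexts are lists of typed variables and locks $\lock_i$. Figure~\ref{fig:rules} gives
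the typing rules, apart from the usual ones for functions, pairs, $0$ and $\kw{succ}$.
The rules for $\later_i$ and $\Dia_i$ are those of Clouston's Intuitionistic
R~\cite{Clouston}, while $\const_i$ follows~\cite{CBGB}. We identify terms with their
derivations, so that each $\kw{open}$ and $\kw{dia}$ belongs to a particular lock, and we
omit clock subscripts where the types determine them. The term $\kw{it}(c,f,a)$, also
written $f^c a$, applies $f$ to $a$ $c$ times. With pairs it defines primitive recursion
at all types, so the calculus contains System T. We call this calculus $\G_k^\Dia$, and
its $\Dia$-free fragment $\G_k$.

\begin{figure}[t]
\begin{mathpar}
\inferrule{ }{\Gamma,x:A,\Gamma'\vdash x:A}
\and
\inferrule{\Gamma\vdash c:\N \\ \Gamma\vdash f:A\to A \\ \Gamma\vdash a:A}
  {\Gamma\vdash\kw{it}(c,f,a):A}
\\
\inferrule{\Gamma,\lock_i\vdash t:A}{\Gamma\vdash\shut t:\later_iA}
\and
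\inferrule{\Gamma\vdash t:\later_iA}{\Gamma,\lock_i,\Gamma'\vdash\open t:A}
\\
\inferrule{\Gamma\vdash t:A}{\Gamma,\lock_i,\Gamma'\vdash\dia t:\Dia_iA}
\and
\inferrule{\Gamma\vdash t:\Dia_iA \\ x:A,\lock_i\vdash u:B}
  {\Gamma\vdash\letd{x}{t}{u}:B}
\\
\inferrule{\Delta\vdash t:A}{\Gamma\vdash\bx t:\const_iA}
\and
\inferrule{\Gamma\vdash t:\const_iA}{\Gamma\vdash\unbox t:A}
\and
\inferrule{\Gamma\vdash t:\const_i\later_iA}{\Gamma\vdash\force t:\const_iA}
\end{mathpar}
\caption{Typing rules. In the $\kw{box}$ rule, $\Delta$ is a lock-free list of variables
of $\Gamma$ whose types are $i$-constant.}
\label{fig:rules}
\end{figure}

We put $\nxt t\defeq\shut t$ where $t$ does not use the new lock, and
$t\circledast u\defeq\shut((\open t)(\open u))$. L\"ob induction is derivable, as
in~\cite{Nakano}. Given $f:\later_iA\to A$, the term
$d=\lambda x.f(x\circledast\nxt x)$ has the type $S=\later_iS\to A$, and
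$\kw{fix}\,f\defeq d(\nxt d):A$ satisfies $\kw{fix}\,f=f(\nxt(\kw{fix}\,f))$.

For example, let $A$ be $i$-constant and $\kw{Str}_iA=A\times\later_i\kw{Str}_iA$. The
elements of a stream are read by
\[
\kw{nth}\defeq\lambda d.\lambda n.\pi_1\,\unbox(\kw{tl}^n d):
\const_i\kw{Str}_iA\to\N\to A ,
\]
where $\kw{tl}\defeq\lambda d.\force\bx(\pi_2\,\unbox d)$.

\subsection{Categorical Semantics}\label{sec:sem}

We use presheaves on $\Nat^k$ with the pointwise order, which for $k=1$ form the topos of
trees~\cite{BMSS}. Elements $\delta\in\Nat^k$ are \emph{stages}. We write $e_i$ for the
$i$th unit vector, and $\delta[i\mapsto n]$ for $\delta$ with $i$th entry $n$. The type
$\N$ denotes the constant presheaf $\Nat$, products and functions are cartesian closed
structure, and
\begin{align*}
\den{\later_iA}(\delta)&=\den{A}(\delta-e_i),\text{ or a singleton if }\delta_i=0;\\
\den{\Dia_iA}(\delta)&=\den{A}(\delta+e_i);\\
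\den{\const_iA}(\delta)&=\textstyle\lim_n\den{A}(\delta[i\mapsto n]).
\end{align*}
Say that $(B,\delta)$ \emph{depends on} $(B',\delta')$ if $B'$ is a child of $B$ and,
according to the root of $B$,
\[
\times,\to:\ \delta'\leq\delta;\qquad
\later_i:\ \delta'\leq\delta-e_i;\qquad
\Dia_i:\ \delta'\leq\delta+e_i;\qquad
\const_i:\ \delta'_j\leq\delta_j\text{ for }j\neq i.
\]
The following lemma, proved in Appendix~\ref{app:rank}, shows that the clauses above
define $\den{B}$ on the stages below $\delta$ by well-founded recursion. Its bound will
matter later.

\begin{lemma}[Rank]\label{lem:rank}
From a type $A$ one can compute a number $m$ and a primitive recursive assignment of
ordinals below $\omega^k\cdot m$ to the pairs $(B,\delta)$, with $B$ a subtree of $A$,
that strictly decreases along dependence.
\end{lemma}

By induction on rank, an $i$-constant type denotes a presheaf whose restriction maps
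along the $i$th coordinate are bijections.

Terms are interpreted as in~\cite{Clouston}, with
$\den{\Gamma,\lock_i}=\Dia_i\den{\Gamma}$ and the adjunction $\Dia_i\dashv\later_i$.
Concretely, an element of $\den{\Gamma}(\delta)$ gives each $x:A$ an element of
$\den{A}(\delta+\epsilon)$, where the vector $\epsilon$ counts the locks to the right of
$x$. Weakening by a lock is restriction. To interpret $\bx t$ we transport the variables
of $\Delta$ to each stage $\delta[i\mapsto n]$ and evaluate $t$ there. The former
$\kw{unbox}$ projects to $n=\delta_i$, and $\kw{force}$ shifts the index $n$ by one.

A closed term of type $\N\to\N$ denotes a function $\Nat\to\Nat$. We call such functions
\emph{definable}.

\section{One Clock and System T}\label{sec:T}

This section concerns $\G_1$. We prove termination by an argument that can be
formalised in PA. Tait's method~\cite{Tait} handles a single time step, since it can
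regard every $\nxt t$ as finished. The difficulty is $\const A$, whose elements may be
forced, and applied to one another, any number of times. We therefore need to say that
a term behaves well at all times, using a formula of fixed logical complexity. We do so
by running it against free variables.

\subsection{Computation}

Call a term \emph{lock-free} if it uses $\kw{next}$ and $\circledast$, regarded as
primitives, in place of $\kw{shut}$ and $\kw{open}$. The next lemma is proved in
Appendix~\ref{app:locks}.

\begin{lemma}[Lock Elimination]\label{lem:locks}
Every closed term of $\G_1$ has the same denotation as a lock-free one.
\end{lemma}

A \emph{preterm} is a typed lock-free term in which the restriction on the variables of
$\kw{box}$ is not enforced. Closed preterms are evaluated by name. Writing $\bar n$ for a
numeral, the rules are
\begin{mathpar}
(\lambda x.t)u\mapsto t[u/x] \and
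\pi_j\langle t_1,t_2\rangle\mapsto t_j \and
\kw{it}(\bar n,f,a)\mapsto f(\cdots(f\,a))\ \ (n\text{ times}) \and
\nxt t\circledast\nxt u\mapsto\nxt(t\,u) \and
\unbox\bx u\mapsto u \and
\force\bx\nxt t\mapsto\bx t
\end{mathpar}
and they are applied in the contexts
\begin{align*}
E::={}&[\,]\mid E\,t\mid\pi_jE\mid\suc E\mid\kw{it}(E,f,a)\mid E\circledast t
\mid\nxt t\circledast E\\
&{}\mid\unbox E\mid\force E\mid\force\bx E .
\end{align*}
Evaluation is deterministic. It takes closed terms to terms and preserves their
denotation. We write $t\Downarrow v$ if $t$ evaluates to $v$ and $v$ is a numeral, an
abstraction, a pair, a $\kw{next}$ or a $\kw{box}$.

Fix a finite set $\mathcal T$ of types closed under subtrees. From now on all subterms of
preterms have types in $\mathcal T$. Evaluation preserves this property.

\subsection{Reducibility}

We define \emph{reducible} closed preterms together with some auxiliary notions, and
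check afterwards that there is no circularity. A substitution is reducible if its values
are. A preterm $s$ is \emph{valid} if $s\theta$ is reducible for each reducible $\theta$
defined on its free variables.

A \emph{spine} $\vec e$ is a list of arguments and projections. A preterm of type
$\later C$ is a tree of $\circledast$ nodes whose \emph{leaves} have the form $\nxt t$ or
$h\,\vec e$, where the \emph{head} $h$ is a variable, an abstraction, a pair, an
$\kw{it}$ or an $\kw{unbox}$. Let $F::=[\,]\mid F\circledast t\mid t\circledast F$. The
\emph{symbolic steps} on such preterms are $F[r]\sym F[r']$, where $r\sym r'$ is one of
\begin{description}
\item[(S1)] $(\lambda x.t)\,u\,\vec e\sym t[u/x]\,\vec e$, or
$(\pi_j\langle t_1,t_2\rangle)\,\vec e\sym t_j\,\vec e$, or
$\nxt t\circledast\nxt u\sym\nxt(t\,u)$;
\item[(S2)] $\kw{it}(c,f,a)\,\vec e\sym f(\cdots(f\,a))\,\vec e$, with $n$ copies of $f$,
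if $c\theta\Downarrow\bar n$ for some reducible $\theta$; or
$(\unbox c)\,\vec e\sym u\,\vec e$, if $c\theta\Downarrow\bx u$ for some reducible
$\theta$;
\item[(S3)] $x\,\vec e\sym z$ or $x\,\vec e\sym\nxt y$, for any variables $z,y$ of the
appropriate types.
\end{description}
Thus (S2) treats the computation of a number or a box as a black box, and replaces it by
a closed result. We say that $F[x\,\vec e]$ \emph{emits} each argument in $\vec e$.

The \emph{successors} of a preterm $s$ depend on its type. At a function type they are
the preterms $s\,x$ with $x$ a variable, and at a product type they are $\pi_1s$ and
$\pi_2s$. At type $\later C$ they are the results of symbolic steps from $s$, the
preterms it emits, and $t$ if $s=\nxt t$. At types $\N$ and $\const C$ there are none.
\emph{Descendants} are obtained by taking successors zero or more times. A closed preterm
is \emph{good} if all its descendants are valid.

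Finally, a closed preterm $t$ is reducible
\begin{itemize}
\item at $\N$ if it evaluates to a numeral;
\item at $A\times B$ if $\pi_1t$ and $\pi_2t$ are reducible;
\item at $A\to B$ if $t\,u$ is reducible whenever $u$ is;
\item at $\later A$ if $t\Downarrow\nxt u$ for some $u$;
\item at $\const A$ if $t\Downarrow\bx u$ for some good $u$.
\end{itemize}

\begin{lemma}\label{lem:arith}
For each type in $\mathcal T$, reducibility is well defined by a formula of first-order
arithmetic.
\end{lemma}
\begin{proof}
The \emph{depth} of a type is the greatest number of $\const$ nodes on a branch. It is
finite, as no cycle passes through $\const$. We use induction on depth, and then on the
height of the finite part of the type that is not beneath any modality. Only $\const A$
needs comment. Let $I$ be the set of subtrees of $A$ that have an occurrence not strictly
beneath a $\const$. If a preterm and its free variables have types in $I$, then the same
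is true of its successors. Validity and the side conditions of (S2) concern only the type
of a preterm and the types of its free variables. So goodness at $A$ is arithmetical in
reducibility at the finitely many types of $I$, whose depth is less than that of
$\const A$.\qed
\end{proof}

The descendants of a good preterm may contain subterms of any type in $\mathcal T$. What
makes the definition work is that it never asks whether these are reducible.

By induction on types, if $t\mapsto t'$ and $t'$ is reducible then so is $t$. Note also
that if $u$ is closed and $u\Downarrow\nxt t$, then $\nxt t$ is reached from $u$ by
symbolic steps, taking the empty $\theta$ in (S2). So if $u$ is good then $t$ is good.

We must show that goodness survives the interaction of good preterms. The
\emph{assembled} preterms form the least class such that
\begin{description}
\item[(A1)] it contains the variables, and is closed under abstraction, application,
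pairing, projection, $\kw{it}$, $\kw{next}$, $\circledast$ and $\kw{unbox}$;
\item[(A2)] it contains every valid preterm of constant type;
\item[(A3)] it contains $s\sigma$ whenever $s$ is a descendant of a good preterm of a
type $A$ with $\const A\in\mathcal T$, and $\sigma$ sends the free variables of $s$ to
assembled preterms.
\end{description}

\begin{lemma}\label{lem:valid}
Assembled preterms are valid, and are closed under substitution of assembled preterms.
\end{lemma}
\begin{proof}
Both claims are by induction on the construction. The formers of (A1) preserve validity
by closure of reducibility under expansion. For $\kw{it}$ we also use induction on the
value of the counter, and for $\kw{unbox}$ the fact that good preterms are reducible.
Substituting valid preterms into a valid preterm yields a valid one. This gives validity
in case (A3), and closure under substitution in case (A2). The other cases are
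immediate.\qed
\end{proof}

\begin{lemma}[Closure]\label{lem:closure}
Every successor of an assembled preterm is assembled.
\end{lemma}
\begin{proof}
At function and product types this is (A1). For types $\later C$ we prove more, by
induction on the construction of an assembled $M$: \emph{if $\vec e$ has assembled
arguments and $M\vec e$ has a type $\later C$, then the successors of $M\vec e$ are
assembled.}

(A1). If $M$ is a variable, the successors are $z$, $\nxt y$ and the arguments in
$\vec e$. If $M$ is an application or a projection, we use the induction hypothesis with
a longer spine. If $M$ is an abstraction, a pair or an $\kw{it}$, each successor is built
from the immediate subterms of $M$ and from $\vec e$, by (A1) and substitution. If
$M=\nxt t$, the only successor is $t$. If $M=\unbox c$ then $c$ is valid, so the $u$ in
(S2) is good, and is assembled by (A3). If $M=M_1\circledast M_2$, a step or emission
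within some $M_j$ is covered by the induction hypothesis. Otherwise each $M_j$ is
$\nxt t_j$, where $t_j$ is assembled by the induction hypothesis, and the successor is
$\nxt(t_1t_2)$.

(A2). No spine leads from a constant type to a type $\later C$.

(A3). Let $M=s\sigma$. Replacing the arguments in $\vec e$ by fresh variables, we write
$M\vec e=s'\sigma'$, where $s'$ is a descendant of $s$ and $\sigma'$ extends $\sigma$ by
assembled preterms. Consider a leaf $x\,\vec d$ of $s'$ headed by a variable. The fresh
variables occur only as arguments, so $x$ is free in $s$, and $\sigma(x)$ was constructed
before $M$. The arguments in $\vec d$ are emitted by $s'$, so those in $\vec d\sigma'$
are assembled by (A3). The induction hypothesis therefore applies to
$L=\sigma(x)\,(\vec d\sigma')$.

The tree of $s'\sigma'$ is that of $s'$ with each such leaf replaced by the tree of the
corresponding $L$. Whatever $s'\sigma'$ emits is emitted by some $L$, so is assembled.
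There are three kinds of step.
\begin{enumerate}
\item The step is at a leaf of $s'$ not headed by a variable. It is then the
$\sigma'$-instance of a step from $s'$, and (A3) applies. In case (S2) this is because
$\sigma'\theta$ is reducible whenever $\theta$ is, by Lemma~\ref{lem:valid}.
\item The step is $L\sym L'$, where $s'=F[x\,\vec d]$. Then $L'$ is assembled. For fresh
$z$ the preterm $F[z]$ is a successor of $s'$ by (S3), and the result of the step is its
instance under $\sigma'$ and $L'/z$.
\item The step is at a $\circledast$ node of $s'$ both of whose operands begin with
$\kw{next}$ after substitution. Each operand either begins with $\kw{next}$ already, or
is a leaf whose $L$ is $\nxt t$. In the latter case $t$ is assembled by the induction
hypothesis. We replace that leaf by $\nxt y$ with $y$ fresh, using (S3), and extend
$\sigma'$ by $t/y$. The step is now an instance of a step from a descendant of $s'$.
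\end{enumerate}
Lastly, suppose $s'\sigma'=\nxt t$. Either $s'=\nxt t'$ and $t=t'\sigma'$ is assembled by
(A3), or $s'\sigma'$ is some $L$ and the induction hypothesis applies.\qed
\end{proof}

\begin{lemma}\label{lem:fund}
Every lock-free term whose subterms have types in $\mathcal T$ is assembled.
\end{lemma}
\begin{proof}
By induction on the term. The formers not covered by (A1) are $0$, $\kw{succ}$,
$\kw{force}$ and $\kw{box}$. These have constant type, so by (A2) it suffices to prove
validity. This is clear for $0$ and $\kw{succ}$.

For $\force c$, a reducible instance of $c$ evaluates to $\bx u$ with $u$ good. Then
$u\Downarrow\nxt t$ with $t$ good, so the instance of $\force c$ evaluates to $\bx t$ and
is reducible.

For $\bx t$, let $\theta$ be reducible. The free variables of $t$ have constant types, so
their values under $\theta$ are assembled by (A2). Hence $t\theta$ is assembled. By
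Lemmas~\ref{lem:closure} and~\ref{lem:valid} all its descendants are valid. That is,
$t\theta$ is good.\qed
\end{proof}

\begin{theorem}[Conservativity]\label{thm:T}
The functions definable in $\G_1$ are exactly those definable in System T.
\end{theorem}
\begin{proof}
System T is a fragment of $\G_1$. Conversely let $t:\N\to\N$ be closed, and assume by
Lemma~\ref{lem:locks} that it is lock-free. Take for $\mathcal T$ the subtrees of the
types in $t$. By Lemma~\ref{lem:arith} the notions above are all arithmetical, since
being a descendant, or being assembled, is witnessed by a finite derivation with
arithmetical side conditions. The proofs of Lemmas~\ref{lem:valid}--\ref{lem:fund} use
only induction on finite objects, applied to arithmetical statements. So PA proves that
$t$ is reducible, and hence that $t\,\bar n$ evaluates to a numeral for every $n$. That
numeral is $\den{t}(n)$. Thus $\den{t}$ is provably recursive in PA, and so is definable
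in System T~\cite{AF}.\qed
\end{proof}

Using $\kw{nth}$, the same holds of the sequences denoted by closed streams of numbers.

\section{Left Adjoints and the Veblen Hierarchy}\label{sec:left}

Recall the Veblen functions: $\varphi_0(\xi)=\omega^\xi$, and $\varphi_{i+1}$ enumerates
the fixed points of $\varphi_i$. Thus $\varphi_1(0)=\varepsilon_0$, and
$\varphi_\omega(0)=\sup_i\varphi_i(0)$. We code ordinals below $\varphi_\omega(0)$ by their
normal forms. Following Friedman and Sheard~\cite{FS}, a function is \emph{descent
recursive below $\Lambda$} if it has the form
\[
f(x)=h\bigl(x,\ \text{the least $j$ such that }o(x,j+1)\geq o(x,j)\bigr),
\]
where $h$ and $o$ are primitive recursive and the values of $o$ are ordinals below some
fixed $\alpha<\Lambda$. We write $\mathcal D(\Lambda)$ for the class of such functions.
System T defines $\mathcal D(\varepsilon_0)$. We shall show that $\G_k^\Dia$ defines
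$\mathcal D(\varphi_{k+1}(0))$.

\subsection{The Barcan Formula}

The Barcan formula for $\later_i$ and $\N$ is the type
\[
(\N\to\later_iA)\to\later_i(\N\to A).
\]
The evident candidate $\lambda h.\shut\lambda n.\open(h\,n)$ is ill-typed, because $n$ is
bound to the right of the lock. The left adjoint gets around this, by letting a later
iteration carry an earlier value. With $P=\N\to\later_iA$, define
\begin{align*}
\kw{head}&\defeq\lambda p.\letd{h}{p}{\open(h\,0)}&&:\Dia_iP\to A\\
\kw{tail}&\defeq\lambda p.\letd{h}{p}{\dia\lambda n.h(\suc n)}&&:\Dia_iP\to\Dia_iP\\
\kw{bar}&\defeq\lambda h.\shut\lambda n.\kw{head}(\kw{tail}^n(\dia h)).
\end{align*}
For any presheaf $B$, the exponential $\N\to B$ at stage $\delta$ is the set of sequences
in $B(\delta)$. So where $\delta_i>0$ the domain and codomain of $\kw{bar}$ are both the
set of sequences in $\den{A}(\delta-e_i)$, and $\kw{bar}$ denotes the identity. Our
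programs will make no other use of $\Dia$.

\subsection{Lenses}

\emph{Tree ordinals} are generated inductively by $0$, $\alpha+1$, and $\lim_n\alpha_n$
for an arbitrary sequence of tree ordinals. Their heights are $|0|=0$,
$|\alpha+1|=|\alpha|+1$ and $|\lim_n\alpha_n|=\sup_n|\alpha_n|$. We lift the Veblen
functions to trees by putting $\tphi_0(\alpha)=w_\alpha(0)$ and, for $i\geq1$,
\[
\begin{array}{r@{\;}c@{\;}l@{\qquad}r@{\;}c@{\;}l}
w_0(\gamma)&=&\gamma+1&\tphi_i(0)&=&\lim_n\tphi_{i-1}^{\,n}(0)\\[2pt]
w_{\alpha+1}(\gamma)&=&\lim_nw_\alpha^n(\gamma)&
\tphi_i(\alpha+1)&=&\lim_n\tphi_{i-1}^{\,n}(\tphi_i(\alpha)+1)\\[2pt]
w_{\lim_n\alpha_n}(\gamma)&=&\lim_nw_{\alpha_n}(\gamma)&
\tphi_i(\lim_n\alpha_n)&=&\lim_n\tphi_i(\alpha_n).
\end{array}
\]
By induction, $|w_\alpha(\gamma)|=|\gamma|+\omega^{|\alpha|}$ and
$|\tphi_i(\alpha)|=\varphi_i(|\alpha|)$.

An \emph{algebra} on $A$ is an element $a=\langle z_a,s_a,l_a\rangle$, at some stage
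$\delta$, of the type
\[
\Alg\,A\defeq A\times(A\to A)\times((\N\to A)\to A).
\]
It interprets each tree ordinal as an element $\alpha^a\in\den{A}(\delta)$, by $0^a=z_a$,
$(\alpha+1)^a=s_a(\alpha^a)$ and $(\lim_n\alpha_n)^a=l_a(n\mapsto\alpha_n^a)$.
Interpretation commutes with restriction to lower stages.

In Hancock's terminology~\cite{Hancock}, a \emph{lens} for an operation on ordinals
computes that operation at one type by interpreting its argument at a more complex type.
We show that a clock converts a lens for $\tphi_{i-1}$ into a lens for $\tphi_i$. Define
\[
F_0A\defeq A\to A,\qquad
Y_iA\defeq A\times\later_iF_{i-1}(Y_iA),\qquad
F_iA\defeq\const_iY_iA\qquad(1\leq i\leq k).
\]
By induction, $F_i$ is a regular tree with holes that uses only the clocks up to $i$,
and in which each $\later_l$ lies beneath a $\const_l$. An infinite branch of $Y_iA$
either enters $A$, or stays in one copy of $F_{i-1}$, or meets $\later_i$ infinitely
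often and never meets $\const_i$. So these are types. If $A$ is $l$-constant for all
$l\leq i$ then so is $F_iA$, and $Y_iA$ is $l$-constant for all $l<i$.

\begin{lemma}[Lens]\label{lem:lens}
Let $0\leq i\leq k$, and let $A$ be $l$-constant for all clocks $l\leq i$. There are
closed terms
\[
\kw{up}_i:\Alg\,A\to\Alg(F_iA),\qquad\kw{down}_i:\Alg\,A\to F_iA\to A
\]
such that $\kw{down}_i\,a\,(\alpha^{\kw{up}_ia})=\tphi_i(\alpha)^a$ for every algebra $a$
at every stage, and every tree ordinal $\alpha$.
\end{lemma}
\begin{proof}
By induction on $i$. For $i=0$ take $\kw{down}_0\,a\,f=f\,z_a$ and
\[
\kw{up}_0\,a=\langle s_a,\ \lambda f.\lambda y.l_a(\lambda n.f^ny),\
\lambda h.\lambda y.l_a(\lambda n.h\,n\,y)\rangle .
\]
Induction on $\alpha$ gives $\alpha^{\kw{up}_0a}(\gamma^a)=w_\alpha(\gamma)^a$ for all
$\gamma$, and we put $\gamma=0$.

Let $i\geq1$ and $Y=Y_iA$. The induction hypothesis applies to $Y$. Given a variable
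$a:\Alg\,A$, we define an algebra on $Y$ by L\"ob induction on clock $i$. It is
$b\defeq\kw{fix}\,\lambda r.\langle z,s,l\rangle$ where, abbreviating
$\kw{up}_{i-1}(\open r)$ to $c$,
\begin{align*}
z&=\langle z_a,\ \shut z_c\rangle\\
s&=\lambda y.\langle s_a(\pi_1y),\ \shut s_c(\open\pi_2y)\rangle\\
l&=\lambda h.\langle l_a(\lambda n.\pi_1(h\,n)),\
\shut l_c(\open(\kw{bar}\,\lambda n.\pi_2(h\,n)))\rangle .
\end{align*}
Fix a stage $\delta$. If $\delta_i>0$, let $b^-$ be the restriction of $b$ to
$\delta-e_i$. By the fixed point equation $c$ denotes $\kw{up}_{i-1}b^-$. Induction on
$\alpha$ then shows that
\[
\pi_1(\alpha^b)=\alpha^a,\qquad\text{and}\qquad
\pi_2(\alpha^b)=\alpha^{\kw{up}_{i-1}b^-}\ \text{ if }\delta_i>0 .
\]
Hence the term
$\kw{adv}\defeq\lambda y.\shut\kw{down}_{i-1}\,b\,(\open\pi_2y):Y\to\later_iY$ satisfies
\begin{equation}\label{eq:adv}
\kw{adv}(\alpha^b)=\tphi_{i-1}(\alpha)^{b^-}\qquad\text{if }\delta_i>0.
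\end{equation}
So $\tphi_{i-1}$ acts on the single type $Y$, at the price of one time step. The constant
modality refunds this step. The types $\Alg\,A$, $\const_iY$ and $\N\to\const_iY$ are
$i$-constant, so we may define
\begin{align*}
Z&\defeq\bx z_b&L&\defeq\lambda h.\bx l_b(\lambda n.\unbox(h\,n))\\
S&\defeq\lambda d.\bx s_b(\unbox d)&\Phi&\defeq\lambda d.\force\bx\kw{adv}(\unbox d).
\end{align*}
An algebra $a$ at stage $\delta$ extends uniquely to all stages $\delta[i\mapsto n]$, and
gives compatible algebras $b_n$ there. Let $[\alpha]\in\den{\const_iY}(\delta)$ be the
family $(\alpha^{b_n})_n$. Then $Z=[0]$, $S[\alpha]=[\alpha+1]$ and
$L(n\mapsto[\alpha_n])=[\lim_n\alpha_n]$. By~\eqref{eq:adv}, also
$\Phi[\alpha]=[\tphi_{i-1}(\alpha)]$. Finally put
\[
\kw{up}_i\,a=\langle L(\lambda n.\Phi^nZ),\ \lambda d.L(\lambda n.\Phi^n(S\,d)),\ L\rangle,
\qquad\kw{down}_i\,a\,d=\pi_1\,\unbox d .
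\]
The three components of $\kw{up}_i\,a$ match the three clauses defining $\tphi_i$, so
$\alpha^{\kw{up}_ia}=[\tphi_i(\alpha)]$ by induction on $\alpha$. Applying
$\kw{down}_i\,a$ gives $\tphi_i(\alpha)^a$.\qed
\end{proof}

Let $\zeta_0=0$ and $\zeta_{m+1}=\tphi_k(\zeta_m)$. The heights $|\zeta_m|$ have supremum
$\varphi_{k+1}(0)$.

\begin{lemma}\label{lem:zeta}
If $A$ is constant and $a:\Alg\,A$ is a closed term, then for each $m$ there is a closed
term denoting $\zeta_m^a$.
\end{lemma}
\begin{proof}
By induction on $m$, for all $A$ at once. We have $\zeta_0^a=z_a$ and
$\zeta_{m+1}^a=\kw{down}_k\,a\,(\zeta_m^{\kw{up}_ka})$, and $F_kA$ is again constant.\qed
\end{proof}

\subsection{Descent Recursion}

To pass from trees to arbitrary descending sequences we use norms, in the manner of
Buchholz et al.~\cite{BCW}. An ordinal $\beta<\varphi_{k+1}(0)$ has a unique normal form
$\varphi_{j_1}(\gamma_1)+\cdots+\varphi_{j_r}(\gamma_r)$, with non-increasing summands,
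$j_s\leq k$ and $\gamma_s<\varphi_{j_s}(\gamma_s)$. Its \emph{norm} is
$\norm\beta=\sum_s(1+\norm{\gamma_s})$, so that $\norm0=0$. A tree ordinal of height below
$\varphi_{k+1}(0)$ is \emph{tight} if each of its subtrees $\lambda=\lim_n\lambda_n$,
including the tree itself, satisfies
\[
\beta<|\lambda|\text{ and }\norm\beta<n\quad\text{imply}\quad\beta<|\lambda_n| .
\]

\begin{lemma}\label{lem:tight}
Each $\zeta_m$ is tight.
\end{lemma}

The proof is a calculation with normal forms, given in Appendix~\ref{app:tight}.

For $g:\Nat\to\Nat$ let $C_\alpha:\Nat\to\Nat$ be the interpretation of $\alpha$ in the
following algebra on $\N\to\N$:
\[
C_0(x)=0,\qquad C_{\alpha+1}(x)=C_\alpha(g(x))+1,\qquad
C_{\lim_n\alpha_n}(x)=C_{\alpha_x}(x).
\]

\begin{lemma}\label{lem:descent}
If $\alpha$ is tight, $|\alpha|>\beta_0>\cdots>\beta_r$, and $\norm{\beta_j}<g^j(x)$ for
all $j\leq r$, then $r<C_\alpha(x)$.
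\end{lemma}
\begin{proof}
By induction on $\alpha$. For $0$ there is no such sequence. For $\alpha+1$ the claim is
trivial if $r=0$. Otherwise $\beta_1<|\alpha|$, and we apply the induction hypothesis to
$\beta_1,\ldots,\beta_r$ and $g(x)$. For a limit, tightness gives $\beta_0<|\alpha_x|$,
and we apply the induction hypothesis to $\alpha_x$.\qed
\end{proof}

\begin{theorem}[Lower Bound]\label{thm:lower}
Every function in $\mathcal D(\varphi_{k+1}(0))$ is definable in $\G_k^\Dia$. It can be
defined using only $\G_k$ and instances of $\kw{bar}$ at types of $\G_k$.
\end{theorem}
\begin{proof}
Let $f$ be given by $h$, $o$ and $\alpha$, and choose $m$ with $|\zeta_m|\geq\alpha$.
Choose a strictly increasing primitive recursive $g$ such that $g(y)>y$, and
$g(y)>\norm{o(x,j)}$ whenever $x,j\leq y$. As $g^j(x)\geq\max(x,j)$, we have
$\norm{o(x,j)}<g^j(g(x))$. By Lemmas~\ref{lem:tight} and~\ref{lem:descent}, the least $j$
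with $o(x,j+1)\geq o(x,j)$ is less than $C_{\zeta_m}(g(x))$. This bound is definable by
Lemma~\ref{lem:zeta}, and $f$ is obtained from it by a bounded search.\qed
\end{proof}

\subsection{Realisability and the Upper Bound}

Let $\kw{R}_k$ be the second-order arithmetic $\kw{ACA}_0$, extended with arithmetical
transfinite recursion along $\omega^k$, with set parameters. This is the system
$\Pi^0_{\omega^k}\text{-}\kw{CA}_0$ of~\cite{MM}. It is $\kw{ACA}_0$ for $k=0$, and
$\kw{ACA}_0^+$ for $k=1$. We use the following result of classical proof theory. It
combines the ordinal analysis of iterated arithmetical comprehension by predicative cut
elimination (Sch\"utte~\cite{Schutte}; see also~\cite{Rathjen,MM,BP}) with the
description of provably recursive functions by descent recursion~\cite{FS}.

\begin{theorem}[\cite{Schutte,FS}]\label{thm:cited}
Every provably recursive function of $\kw{R}_k$ belongs to $\mathcal D(\varphi_{k+1}(0))$.
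\end{theorem}

We connect $\G_k^\Dia$ to $\kw{R}_k$ by realisability in the style of
Nakano~\cite{Nakano}. The \emph{erasure} $t^\circ$ of a term is the untyped term obtained
by deleting all modal term-formers, with $\letd{x}{t}{u}$ becoming $u^\circ[t^\circ/x]$.
Erased terms are evaluated by the non-modal rules of Section~\ref{sec:T}. For
$a\in\den{A}(\delta)$ and a closed untyped term $M$, define $a\lhd_{A,\delta}M$ by
recursion on rank:
\begin{itemize}
\item at $\N$, if $M\Downarrow\bar a$;
\item at $A_1\times A_2$, if $a_j\lhd_{A_j,\delta}\pi_jM$ for $j=1,2$;
\item at $A\to B$, if $a(b)\lhd_{B,\delta'}M\,M'$ whenever $\delta'\leq\delta$ and
$b\lhd_{A,\delta'}M'$;
\item at $\later_iA$, if $\delta_i=0$ or $a\lhd_{A,\delta-e_i}M$;
\item at $\Dia_iA$, if $a\lhd_{A,\delta+e_i}M$;
\item at $\const_iA$, if $a_n\lhd_{A,\delta[i\mapsto n]}M$ for all $n$.
\end{itemize}
Deleting the semantic elements from these clauses, and asking at $\N$ only for some
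numeral, defines a predicate `$M$ \emph{realises} $A$ at $\delta$'. The following lemma
is proved in Appendix~\ref{app:adeq}.

\begin{lemma}[Adequacy]\label{lem:adeq}
If $t:A$ is closed, then at each stage $\delta$ we have $\den{t}\lhd_{A,\delta}t^\circ$,
and $t^\circ$ realises $A$. The second claim needs only arithmetical induction on ranks
and on derivations, relative to the realisability predicate for the types occurring in
$t$.
\end{lemma}

\begin{theorem}[Exact Strength]\label{thm:exact}
For each $k$ the following classes coincide: the functions definable in $\G_k^\Dia$, the
provably recursive functions of $\kw{R}_k$, and $\mathcal D(\varphi_{k+1}(0))$.
\end{theorem}
\begin{proof}
Let $t:\N\to\N$ be closed. Apply Lemma~\ref{lem:rank} to the product of the types
occurring in $t$. Realisability at these types is then defined by arithmetical recursion
along some $\omega^k\cdot m$. So it exists as a set in $\kw{R}_k$, by $m$ uses of recursion
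along $\omega^k$. Arithmetical induction along $\omega^k\cdot m$ is also available. By
Lemma~\ref{lem:adeq}, $\kw{R}_k$ proves that $t^\circ\bar n$ evaluates to a numeral for all
$n$, and this numeral is $\den{t}(n)$. Thus the first class is contained in the second.
The second is contained in the third by Theorem~\ref{thm:cited}, and the third in the
first by Theorem~\ref{thm:lower}.\qed
\end{proof}

\begin{corollary}[Failure of Conservativity]\label{cor:good}
The function giving the lengths of Goodstein sequences is definable in $\G_1^\Dia$ but not
in $\G_1$. Hence there is a type $A$ of $\G_1$ at which no term of $\G_1$ has the
denotation of $\kw{bar}$.
\end{corollary}
\begin{proof}
The ordinals attached to a Goodstein sequence descend below $\varepsilon_0$, so the
function lies in $\mathcal D(\varphi_2(0))$. It is not provably recursive in
PA~\cite{KP,Cichon}. Apply Theorems~\ref{thm:T} and~\ref{thm:lower}.\qed
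\end{proof}

\begin{corollary}[Hierarchy]\label{cor:hier}
For each $k$, the calculus $\G_{k+1}^\Dia$ defines strictly more functions than
$\G_k^\Dia$.
\end{corollary}
\begin{proof}
Effectively enumerate the closed terms $t_x:\N\to\N$ of $\G_k^\Dia$. The ranks of
Lemma~\ref{lem:rank} are computed uniformly and lie below $\omega^{k+1}$. So
$\kw{R}_{k+1}$ carries out the argument for Theorem~\ref{thm:exact} uniformly in $x$, and
proves that $x\mapsto\den{t_x}(x)+1$, computed by erasure, is total. This function is
therefore definable in $\G_{k+1}^\Dia$, and it differs from each $\den{t_x}$.\qed
\end{proof}

\section{Independent Clocks}\label{sec:indep}

We now drop the left adjoints, and ask instead that different clocks be independent, in
the sense that their modalities commute. Let $\kw{I}_k$ extend $\G_k$ with constants
\[
\kw{swap}:\later_j\later_iA\to\later_i\later_jA,\qquad
\kw{comm}:\const_j\later_iA\to\later_i\const_jA\qquad(i\neq j).
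\]
Both denote the evident isomorphisms of presheaves. There are no such constants when
$k=1$, so $\kw{I}_1=\G_1$.

\begin{lemma}\label{lem:spare}
If $i\neq j$ and $A$ is $j$-constant, then $\kw{bar}$ for $\later_i$ and $A$ is definable
in $\kw{I}_k$.
\end{lemma}
\begin{proof}
We tabulate the given function as a stream on clock $j$. Let $S=\kw{Str}_jA$ and
$\kw{cons}=\lambda x.\lambda y.\langle x,y\rangle:A\to\later_jS\to S$. For
$h:\N\to\later_iA$, define $g:\N\to\later_iS$ by L\"ob induction on clock $j$:
\[
g\defeq\kw{fix}\,\lambda r.\lambda n.\ \kw{next}_i\,\kw{cons}\circledast_ih\,n
\circledast_i\kw{swap}(r\circledast_j\kw{next}_j(\suc n)).
\]
At a stage with $\delta_i>0$, induction on $\delta_j$ shows that $g\,n$ denotes
$(h(n),\ldots,h(n+\delta_j))$. The type of $h$ is $j$-constant, so we may form
\[
\lambda h.\ \kw{next}_i\,\kw{nth}\circledast_i\kw{comm}(\kw{box}_j(g\,0)),
\]
which has the same denotation as $\kw{bar}$.\qed
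\end{proof}

\begin{theorem}[Independent Clocks]\label{thm:indep}
For $k\geq1$, the class of functions definable in $\kw{I}_k$ contains
$\mathcal D(\varphi_k(0))$ and is contained in $\mathcal D(\varphi_{k+1}(0))$. Hence
$\kw{I}_2$ defines more functions than $\kw{I}_1$. The calculi $\kw{I}_k$ together define
exactly $\mathcal D(\varphi_\omega(0))$, and no single one of them does.
\end{theorem}
\begin{proof}
For the lower bound apply Theorem~\ref{thm:lower} to the first $k-1$ clocks. The types
involved do not mention clock $k$, so Lemma~\ref{lem:spare} with $j=k$ supplies the
instances of $\kw{bar}$. For the upper bound, erase $\kw{swap}$ and $\kw{comm}$ to the
identity function. The realisability clauses for the domain and codomain of each are
equivalent, so Lemma~\ref{lem:adeq} still holds, and we argue as for
Theorem~\ref{thm:exact}. The remaining claims follow from Theorem~\ref{thm:T} and
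Corollaries~\ref{cor:good} and~\ref{cor:hier}.\qed
\end{proof}

\section{Related and Further Work}\label{sec:concl}

\textbf{\emph{Guarded calculi.}} Termination and productivity have been proved for many
guarded calculi~\cite{Nakano,Nakano17,AV,AM,CBGB}, by step-indexed arguments akin to
Lemma~\ref{lem:adeq}. We know of no earlier determination of the functions that such a
calculus defines. Apart from presentation, $\G_1$ is the guarded lambda calculus
of~\cite{CBGB} with iteration on $\N$ added, and sums and the empty type left out.
Theorem~\ref{thm:T} shows that the unbounded complexity of step-indexing can be avoided
for it. Corollary~\ref{cor:good} shows that it cannot be avoided once the Barcan formula
is present.

\textbf{\emph{Fitch-style calculi.}} Locks have been extended to dependent
types~\cite{DRA} and to many modalities~\cite{MTT}, with normalisation
theorems~\cite{VRT,Gratzer}, and they are used in current implementations of guarded
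recursion~\cite{Garlene}. The left adjoint was introduced in~\cite{Clouston} to complete
the term model. Our results show that in the presence of recursion the choice of whether
to expose it is visible at the type $\N\to\N$. That a converse modality yields the Barcan
formula is an old observation in modal logic, going back to Prior's derivation in
S5~\cite{Prior}. The corresponding law, that later commutes with universal
quantification, is a standard rule of step-indexed program logics~\cite{Iris}.

\textbf{\emph{Constant modalities and clock quantifiers.}} Clouston~\cite{Clouston}
suggested that the gap between one constant modality and clock quantification might be
closed by using several independent ones. Theorem~\ref{thm:indep} shows that, when
independence includes commutation, the gap is one of computational power and no fixed
number suffices. Our lower bounds transfer to any calculus of clock quantifiers in which
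the rules of $\kw{I}_k$ can be derived, reading $\const_i$ as quantification over the
$i$th clock. They are informative only where universes or general inductive types do not
already supply such strength.

\textbf{\emph{Ordinals in type theory.}} The lens for $\omega^\alpha$ is the computational
form of Gentzen's proof of transfinite induction~\cite{Gentzen}. Lenses, and the idea of
building a lens for the fixed points of a function from a lens for that function, are
Hancock's~\cite{Hancock}. His construction uses a universe to form a sequence of types.
What is new in Lemma~\ref{lem:lens} is that one guarded recursive type can do this work,
provided that later commutes with countable products. The symbolic steps of
Section~\ref{sec:T} borrow from normal form bisimulation~\cite{Lassen}. Here they serve to
bound the logical complexity of a reducibility predicate.

\textbf{\emph{Several clocks without left adjoints.}} Theorem~\ref{thm:indep} locates
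$\kw{I}_k$ only to within one level for $k\geq2$. We conjecture that the lower bound is
exact, as it is for $k=1$. We also do not know whether $\G_k$, whose clocks do not
commute, goes beyond System T for any $k\geq2$. Either question seems to call for a
version of Lemma~\ref{lem:closure} in which one clock is forced while another is run
symbolically.

\appendix

\section{Guarded Recursion with Clocks}

\subsection{Proof of Lemma~\ref{lem:rank} (Rank)}\label{app:rank}

Form the finite graph of distinct subtrees of $A$, with an edge from each to its
children, labelled by its root. Repeating a closed walk forever gives an infinite branch.
So no closed walk has a $\Dia$ edge, and each has, for some $i$, a $\later_i$ edge but no
$\const_i$ edge.

We show by induction on $r$ that a subgraph whose $\later$ edges use at most $r$ clocks
has a ranking, for dependence along its edges, below some $\omega^r\cdot m$. It suffices
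to rank each strongly connected component $H$ below $\omega^r$. For we can then number the
components so that edges between them go downwards, and prefix the ranks in the $p$th by
$\omega^r\cdot p$.

If $H$ has no edges, use rank $0$. Otherwise a closed walk traverses all its edges, so for
some $i$ it has a $\later_i$ edge and no $\const_i$ or $\Dia$ edge. In particular
$r\geq1$. Within $H$, dependence never increases $\delta_i$, and it decreases $\delta_i$
along $\later_i$ edges. Delete those edges, and rank what remains by some $\rho'$ below
$\omega^{r-1}\cdot m'$. Then $\omega^{r-1}\cdot m'\cdot\delta_i+\rho'$ ranks $H$ below
$\omega^r$. The construction is effective.\qed

\section{One Clock and System T}

\subsection{Proof of Lemma~\ref{lem:locks} (Lock Elimination)}\label{app:locks}

Allow $\kw{next}$ and $\circledast$ as primitives alongside $\kw{shut}$ and $\kw{open}$, and
consider a subterm $\Gamma\vdash\shut t$. Let $\open s_1,\ldots,\open s_n$ be the
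occurrences in $t$ of $\kw{open}$ that belong to the new lock. Each $s_j:\later B_j$ is
typed in $\Gamma$, so none of these occurrences lies inside another. None lies inside a
$\kw{box}$ of $t$, since the body of a $\kw{box}$ has no access to outer locks.

Replace each $\open s_j$ by a fresh variable $y_j:B_j$, declared immediately after the
lock. The lock is now unused, and deleting it leaves a term
$\Gamma,y_1:B_1,\ldots,y_n:B_n\vdash t'$. Replace $\shut t$ by
\[
\nxt(\lambda y_1\ldots y_n.t')\circledast s_1\circledast\cdots\circledast s_n .
\]
At stage $0$ both terms denote the point. At stage $\delta+1$ both evaluate $t'$ at stage
$\delta$, with the environment restricted and $y_j$ bound to the value of $s_j$. Each
replacement removes one $\kw{shut}$ and duplicates nothing. So a closed term eventually
has no $\kw{shut}$, and hence no $\kw{open}$.\qed

\section{Left Adjoints and the Veblen Hierarchy}

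\subsection{Proof of Lemma~\ref{lem:tight} (Tightness)}\label{app:tight}

We show that if $\alpha$ and $\gamma$ are tight then so are $w_\alpha(\gamma)$ and
$\tphi_i(\alpha)$ for $i\leq k$. The inductions below make the proper subtrees tight, so
we need only check the condition at a limit root. Throughout, $\beta$ is less than the
height of that root, and $n>\norm\beta$.

\emph{The tree $w_\alpha(\gamma)$.} We use induction on $\alpha$, for all $\gamma$. The
case $0$ is clear. In the other cases the $n$th subtree has height greater than
$|\gamma|$, so we may assume $\beta=|\gamma|+\beta'$ with $\beta'>0$. The normal form of
$\beta'$ is a final segment of that of $\beta$, so $\norm{\beta'}<n$.

For $\alpha+1$, the ordinal $\beta'<\omega^{|\alpha|+1}$ has fewer than $n$ summands, each
at most $\omega^{|\alpha|}$. So $\beta'<\omega^{|\alpha|}\cdot n$, as required. For
$\alpha=\lim_n\alpha_n$, write the leading summand of $\beta'$ as $\omega^\eta$. Then
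$\eta<|\alpha|$. Moreover $\eta$ is either the argument of that summand or the summand
itself, so $\norm\eta<n$. Tightness gives $\eta<|\alpha_n|$, whence
$\beta'<\omega^{|\alpha_n|}$. This also settles $\tphi_0$.

\emph{The tree $\tphi_i(\alpha)$ for $i\geq1$.} We use induction on $i$ and then on
$\alpha$.

If $\alpha$ is $0$ or a successor, the subtrees at the root have heights $\theta_n$, where
$\theta_{n+1}=\varphi_{i-1}(\theta_n)$ and $\theta_0$ is $0$ or $\varphi_i(\xi)+1$. This
sequence increases strictly to the least value $\theta$ of $\varphi_i$ above $\theta_0$.
We claim that $\beta<\theta$ implies $\beta<\theta_{\norm\beta+1}$, and prove it by
induction on $\norm\beta$. The case $\beta=0$ is clear. Otherwise let $\varphi_j(\eta)$ be
the leading summand of $\beta$. As $\theta_{\norm\beta+1}$ is a power of $\omega$, it is
enough to bound this summand. If $j\geq i$, it is a value of $\varphi_i$ below $\theta$,
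and so is below $\theta_0$. If $j<i$, the induction hypothesis gives
$\eta<\theta_{\norm\eta+1}\leq\theta_{\norm\beta}$, and therefore
$\varphi_j(\eta)<\varphi_{i-1}(\theta_{\norm\beta})=\theta_{\norm\beta+1}$.

Now let $\alpha=\lim_n\alpha_n$. If $\beta<\varphi_i(0)$ there is nothing to prove.
Otherwise let $\xi(\beta)$ be the ordinal $\xi$ with
$\varphi_i(\xi)\leq\beta<\varphi_i(\xi+1)$. We claim that
$\norm{\xi(\beta)}\leq\norm\beta$, again by induction on $\norm\beta$. Let
$\varphi_j(\eta)$ be the leading summand of $\beta$. The values of $\varphi_i$ are closed
under addition, and are fixed by $\varphi_j$ when $j<i$. So $\xi(\beta)$ is $\xi(\eta)$ if
$j<i$, is $\eta$ if $j=i$, and is $\varphi_j(\eta)$ if $j>i$. This proves the claim. Since
$\xi(\beta)<|\alpha|$, tightness gives $\xi(\beta)<|\alpha_n|$, and hence
$\beta<\varphi_i(|\alpha_n|)$.\qed

\subsection{Proof of Lemma~\ref{lem:adeq} (Adequacy)}\label{app:adeq}

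Three facts follow from the defining clauses by induction on rank.
\begin{enumerate}
\item If $a\lhd_{A,\delta}M$, then the restriction of $a$ to any $\delta'\leq\delta$ is
related to $M$.
\item If $M\mapsto M'$ and $a\lhd_{A,\delta}M'$, then $a\lhd_{A,\delta}M$.
\item If $A$ is $i$-constant, then $a\lhd_{A,\delta}M$ if and only if the restriction of
$a$ to $\delta[i\mapsto0]$ is related to $M$.
\end{enumerate}
Relate $\gamma\in\den{\Gamma}(\delta)$ to a closing substitution $\theta$ if $\gamma(x)$ is
related to $\theta(x)$ for each variable $x$, at the stage that Section~\ref{sec:sem}
assigns to $x$. We show by induction on $\Gamma\vdash t:A$ that then
$\den{t}(\gamma)\lhd_{A,\delta}t^\circ\theta$.

Variables use (1). Functions and pairs are standard, using (1) and (2), and $\kw{it}$
needs a further induction on the value of its counter.

For $\kw{shut}$ there is nothing to show if $\delta_i=0$. Otherwise an environment for
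$\Gamma$ at $\delta$ is an environment for $\Gamma,\lock_i$ at $\delta-e_i$. For
$\kw{open}$ and $\kw{dia}$, an environment for $\Gamma,\lock_i,\Gamma'$ at $\delta$
restricts by (1) to one for $\Gamma$ at $\delta+e_i$, where we apply the induction
hypothesis. For $\kw{let\,dia}$, a related pair at $\Dia_iA$ and $\delta$ is precisely a
related environment for $x:A,\lock_i$ at $\delta$.

For $\kw{box}$, (1) and (3) give related environments for $\Delta$ at every stage
$\delta[i\mapsto n]$. For $\kw{unbox}$ we take $n=\delta_i$, and for $\kw{force}$ we use the
hypothesis at $n+1$ to obtain the conclusion at $n$.

Omitting the semantic elements throughout proves the claim about realisers. All the
induction hypotheses are then arithmetical in the realisability predicate.\qed

\end{document}
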